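\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newenvironment{proof}{\noindent\emph{Proof.} }{$\Box$\par\medskip}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\opt}{\operatorname{opt}}

\title{{\bf The computational complexity of maximum likelihood\\ species trees under the multispecies coalescent}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a collection of gene tree topologies, a \emph{maximum likelihood species tree} is a species tree with branch lengths that makes the collection most probable under the multispecies coalescent. Ancestral configurations were introduced to evaluate this likelihood, and their number describes the cost of one evaluation. We study the cost of the maximization, which is trivial for one gene tree. First, we show that for two gene trees it is NP-hard, even if only the species tree topology is requested and the negative log-likelihood may exceed its minimum by any fixed factor below 1.16. Assuming the Unique Games Conjecture, it is NP-hard to achieve \emph{any} constant factor, again with two gene trees. Both statements hold for rooted and for unrooted gene trees. Next, we show that for a fixed number of gene trees, the posterior distribution of the species tree under a uniform or Yule--Harding prior cannot be approximately sampled in polynomial time, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Finally, for any number of gene trees on $n$ taxa, we show that a consensus tree with explicit branch lengths achieves a factor $O(\log n)$.
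\end{abstract}

\begin{itemize}
\item {\bf Keywords:} ancestral configurations, computational complexity, gene trees, maximum likelihood, species trees.
\item {\bf Mathematics subject classification (2020):} 60J90 $\cdot$ 68Q17 $\cdot$ 68W25 $\cdot$ 92D15
\item {\bf Running title:} Maximum likelihood species trees
\end{itemize}

\section{Introduction}

Gene lineages can fail to coalesce in the most recent population that they share, so the gene trees of different loci need not agree with each other or with the species tree. The multispecies coalescent assigns a probability to each gene tree topology, given a species tree with branch lengths. \citet{Maddison97} proposed estimating the species tree by maximizing the probability of the observed gene trees. \citet{DS05} gave a general formula for this probability. \citet{Wu12} reorganized the computation around ancestral configurations, the sets of gene lineages that can reach a node of the species tree, and combined it with a heuristic search over species trees in the program STELLS.

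Mathematical work on the cost of this method has concentrated on a single evaluation of the likelihood. \citet{DR17} enumerated the ancestral configurations of matching gene trees and species trees. \citet{DFPR22} showed that the number of root configurations is asymptotically lognormal, with exponentially growing mean, under the uniform and Yule--Harding models, and \citet{DFHPR24} treated the total number of configurations. For concordant gene trees, \citet{TSP21} found a polynomial-time algorithm that avoids the enumeration.

To our knowledge, the complexity of the maximization itself has not been determined. It is easy if coalescence times are observed and all populations have the same known size \citep{LYP10}. For gene tree topologies, NP-hardness is known for two combinatorial criteria used in place of likelihood: deep coalescence \citep{Zhang11} and quartet consensus \citep{LS19}. For the different problem of inferring one tree from aligned sequences, maximum likelihood is NP-hard \citep{CT06,Roch06}, but under symmetric substitution models its negative logarithm can be approximated within a constant factor \citep[see][]{FG26}.

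Here, we prove that finding a maximum likelihood species tree is NP-hard for two gene trees, the smallest number possible. Moreover, under the Unique Games Conjecture, the negative log-likelihood is NP-hard to approximate within any constant factor (Proposition~\ref{main}). The proof gives an approximate equivalence between the likelihood of two gene trees and a hypergraph labeling problem. The same equivalence shows that Bayesian inference of the species tree is hard (Proposition~\ref{bayes}). We then complement these results with an $O(\log n)$-approximation for $n$ taxa and any number of gene trees (Proposition~\ref{approx}).

\section{Preliminaries}

In Section~\ref{secTrees}, we fix notation for trees. In Section~\ref{secMSC}, we recall the multispecies coalescent and root configurations, and in Section~\ref{secML}, we state the optimization problem. Section~\ref{secLab} introduces the labeling problem from which we reduce. Logarithms are natural, $[k]=\{1,\dots,k\}$, and $0\cdot\infty=0$.

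\subsection{Gene trees and species trees}
\label{secTrees}

Let $X$ be a set of $n\geq 3$ taxa. A \emph{tree} is a rooted binary tree whose leaves are labeled bijectively by $X$. A \emph{clade} is the set of taxa below a node, and it is \emph{nontrivial} if its size is neither $1$ nor $n$. The \emph{caterpillar} on a list of taxa is the tree whose clades are the singletons and the initial segments of the list.

A \emph{species tree} $\sigma=(S,\lambda)$ consists of a tree $S$ and a length $\lambda_A\in[0,\infty]$, in coalescent units, for the branch above each nontrivial clade $A$. We call this branch $A$. The \emph{root branch}, above $X$, is infinitely long. One gene lineage is sampled from each taxon, so pendant lengths play no role.

For a gene tree $G$ and a nonempty set $A\subseteq X$, let $\kappa_G(A)$ be the number of maximal clades of $G$ contained in $A$, and put
$$w_G(A)=\binom{\kappa_G(A)}{2}.$$
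Thus, $w_G(A)=0$ if $A$ is a clade of $G$, and $w_G(A)\geq 1$ otherwise.

\subsection{The multispecies coalescent and root configurations}
\label{secMSC}

Lineages move from the leaves of $S$ toward the root, and each pair of lineages in a common branch merges at rate $1$. We identify a lineage with the set of taxa descended from it, and we write $\PP_\sigma(G)$ for the probability that the resulting gene tree is $G$. A node of $G$ can occur in branch $A$ only if its clade is contained in $A$. The process is \emph{consistent}: the lineages ancestral to a subset of the sample evolve by the same rule, whichever other lineages are present.

If $r$ lineages enter the root branch, then they form a given tree $t$ with the Yule--Harding probability \citep{Steel16}
\begin{equation}
\label{YH}
\PP_{\rm YH}(t)=\frac{2^{r-1}}{r!\,\prod_v (r_v-1)},
\end{equation}
where $v$ ranges over the internal nodes of $t$ and $r_v$ counts the leaves below $v$.

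The set of lineages entering the root branch is the \emph{root configuration}. A root configuration compatible with $G$ is specified by the set $U$ of internal nodes of $G$ that have already occurred. Let $\PP_\sigma[U]$ be its probability, and let $G/U$ be the tree that remains to be formed. Then
\begin{equation}
\label{rootsum}
\PP_\sigma(G)=\sum_U \PP_\sigma[U]\,\PP_{\rm YH}(G/U),
\end{equation}
a sum of at most $2^n$ terms.

\subsection{Maximum likelihood}
\label{secML}

For gene trees $G_1,\dots,G_m$ on $X$, define the \emph{loss}, or negative log-likelihood, and its minima by
$$\LL(\sigma)=-\sum_{i=1}^m\log \PP_\sigma(G_i),\qquad \LL(S)=\min_\lambda \LL(S,\lambda),\qquad \LL^*=\min_S\LL(S).$$
The minima exist because $\PP_\sigma(G)$ is a polynomial in the numbers $e^{-\lambda_A}\in[0,1]$. If $m=1$, then $S=G_1$ with infinite branch lengths has loss $0$.

For $\rho\geq1$, a \emph{$\rho$-approximation} is a polynomial-time algorithm that returns a tree $S$ with $\LL(S)\leq\rho\LL^*$. It need not supply branch lengths or evaluate a likelihood.

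\subsection{Hypergraph labelings}
\label{secLab}

An instance of \emph{hypergraph labeling} with $k$ labels has a set $V$ of vertices, a nonempty list $\Lambda(v)\subseteq[k]$ for each vertex $v$, and a multiset $E$ of nonempty subsets of $V$, called edges, that covers $V$. Its size is $N=\sum_{e\in E}|e|$. A \emph{labeling} $\ell$ chooses $\ell(v)\in\Lambda(v)$ for each $v$. Its value $\val(\ell)$ is the number of edges on which $\ell$ is not constant, and $\opt$ denotes the minimum value.

We use the following result and hypothesis.

\smallskip
(i) There is a constant $\Delta$ such that the minimum size of a vertex cover is NP-hard to approximate within a factor $1.16$ in graphs of maximum degree at most $\Delta$ \citep{ClT99}.

\smallskip
(ii) A \emph{unique game} with alphabet $[J]$ is a list of constraints $(u,v,\pi)$, where $u,v$ are variables and $\pi$ is a permutation of $[J]$. An assignment $\alpha$ satisfies the constraint if $\alpha(v)=\pi(\alpha(u))$. The \emph{Unique Games Conjecture} \citep{Khot02} states that for every $\zeta>0$, there is a $J$ for which it is NP-hard to distinguish games in which a fraction at least $1-\zeta$ of the constraints can be satisfied from games in which a fraction at most $\zeta$ can be satisfied.

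\begin{lemm}
\label{labhard}
Let $\rho\geq1$. Suppose that for every $k\geq2$ and $\varepsilon>0$, some polynomial-time algorithm returns, for each instance with $k$ labels, a number between $\opt-\varepsilon N$ and $\rho\opt+\varepsilon N$. If (i) $\rho<1.16$, or if (ii) the Unique Games Conjecture holds, then $\mathrm{P}=\mathrm{NP}$.
\end{lemm}

\begin{proof}
(i) Let $H$ be a graph of maximum degree at most $\Delta$ without isolated vertices. Color it properly with $k=\Delta+1$ colors. The hypergraph has one vertex for each vertex $u$ of $H$, whose list is the color of $u$, and one for each edge of $H$, whose list is $[k]$. For each $u$, it has an edge consisting of $u$ and the edges of $H$ at $u$.

In any labeling, the vertices $u$ whose hypergraph edges are constant form an independent set of $H$. Conversely, the hypergraph edges of any independent set can all be made constant. Hence, $\opt$ is the minimum size of a vertex cover. Because $N\leq4|E(H)|\leq4\Delta\opt$, the claim follows on taking $\varepsilon$ small.

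(ii) This part is proved in the Appendix.
\end{proof}

The hardness of hypergraph labeling under the Unique Games Conjecture is due to \citet{EV14} and \citet{MV15}. We include a proof because we need the form with an additive error $\varepsilon N$.

\section{Bounds for the probability of a gene tree}

We need three estimates. The first says that a branch that conflicts with the gene tree cannot be long without making the gene tree improbable.

\begin{lemm}
\label{long}
We have $-\log\PP_\sigma(G)\geq\sum_A\lambda_A\,w_G(A)$, where $A$ ranges over the nontrivial clades of $S$.
\end{lemm}

\begin{proof}
For each $A$, choose one taxon from each maximal clade of $G$ contained in $A$. If the gene tree is $G$, then every lineage in branch $A$ is a clade of $G$ contained in $A$, so the chosen taxa leave the branch in distinct lineages. Reveal the branches from the leaves upward. Conditionally on the branches revealed before $A$, this event has probability at most $e^{-\lambda_Aw_G(A)}$.
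\end{proof}

The second estimate charges for coalescences that have little room below the root.

\begin{lemm}
\label{short}
Let $G$ have at most $n$ leaves, and let $\mathcal B$ be a set of branches of total length at most $\theta$, where $\theta\geq1/n$. Suppose that $Y$ is a set of internal nodes of $G$, each of which can occur only in $\mathcal B$ or in the root branch. Then $\PP_\sigma(G)\leq(4e)^n\theta^{|Y|}$.
\end{lemm}

\begin{proof}
Construct the process from independent rate-$1$ Poisson processes on the species tree, one for each pair of disjoint nonempty sets of taxa. A point causes a merger if both sets of its pair are lineages at its location. Distinct nodes of $G$ use distinct processes, and each process has a point in $\mathcal B$ with probability at most $\theta$. Hence, $\PP_\sigma[U]\leq\theta^{|Y\cap U|}$.

The tree $G/U$ has $r$ leaves, where $|Y\setminus U|\leq r\leq n$. By Eq.~(\ref{YH}) and the inequality $n^r/r!\leq e^n$,
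$$\PP_{\rm YH}(G/U)\leq(2e)^nn^{-r}\leq(2e)^n\theta^{|Y\setminus U|}.$$
Summing over root configurations in Eq.~(\ref{rootsum}) gives the claim.
\end{proof}

The third estimate is a lower bound for a single branch.

\begin{lemm}
\label{lower}
Let $R\geq2$, and suppose that $u\leq R$ lineages enter a branch of length $\lambda\geq1/R$. The probability that they undergo a prescribed sequence of $u-\kappa$ mergers there, and no others, is at least $R^{-3(u-\kappa)}e^{-\lambda\binom{\kappa}{2}}$.
\end{lemm}

\begin{proof}
Reserve $u-\kappa$ consecutive intervals of length $R^{-2}$ at the bottom of the branch. In each, the next prescribed merger occurs, and nothing else does, with probability at least $R^{-2}e^{-1/2}\geq R^{-3}$. No merger occurs in the rest of the branch with probability at least $e^{-\lambda\binom{\kappa}{2}}$.
\end{proof}

\section{An approximate equivalence with hypergraph labeling}
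\label{secEq}

In this section, we encode a labeling instance in two gene trees. We place a copy of the hypergraph at each point of a large set $\Omega$, and we identify some copies of each vertex according to its list. The identifications have the following effect: a set of vertices can be kept together in small species tree clades in most copies only if their lists share a label. Each copy of an edge that is not kept together forces many coalescences to occur near the root, at a cost of about $\log n$ each.

Section~\ref{secCells} describes the identifications and Section~\ref{secGene} the gene trees. Sections~\ref{secUp} and~\ref{secDown} give the two directions of the equivalence.

Fix integers $k\geq2$ and $d\geq7(k^2+1)$, and consider an instance with $k$ labels and size $N\geq d$. Let $p$ be the least prime with
\begin{equation}
\label{prime}
p\geq2d^d(2kdN^k)^{d+1},
\end{equation}
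and put
$$\Omega=\mathbb F_p^d,\qquad M=|\Omega|=p^d,\qquad R=p^{k^2+1}.$$
For fixed $k$ and $d$, these numbers are polynomial in $N$. Note that $p\geq9dN$ and $M\geq R^7$. Throughout the section, constants in $O(\cdot)$ depend only on $k$.

\subsection{A family of partitions}
\label{secCells}

For $x=(x_1,\dots,x_d)\in\Omega$, set $x_0=1$. For $i\in[k]$ and $t\in\mathbb F_p$, let $\gamma_i(t)$ be the map of $\Omega$ that replaces
$$x_j\quad\text{by}\quad x_j+t\,x_{j-1}\qquad\text{for all } j\in[d] \text{ with } j\equiv i \pmod k.$$
Because $k\geq2$, we have $\gamma_i(t)\gamma_i(t')=\gamma_i(t+t')$, so these maps form a group $\Gamma_i$. This use of cyclically arranged elementary matrices is adapted from the high-dimensional expanders of \citet{KO18}. The two properties that we need have short direct proofs.

For nonempty $\Lambda\subseteq[k]$, a \emph{$\Lambda$-cell} is an orbit of the group generated by the $\Gamma_i$ with $i\notin\Lambda$. If $a\in\Lambda$, then each $\Lambda$-cell lies in a unique $\{a\}$-cell.

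\begin{lemm}
\label{cells}
Every $\Lambda$-cell has at most $p^{k^2}$ points.
\end{lemm}

\begin{proof}
Choose $a\in\Lambda$. Put $x_j=0$ for $j<0$, and cut the sequence $(x_j)_{j\leq d}$ into runs of length $k$ that begin at the indices congruent to $a$. The last run may be truncated. For $i\neq a$, the map $\gamma_i(t)$ multiplies every run by the same lower unitriangular $k\times k$ matrix. A product of such maps is therefore determined by a single $k\times k$ matrix.
\end{proof}

In contrast, the $k$ groups together admit no partition into small classes, even if most of $\Omega$ is discarded.

\begin{lemm}
\label{mix}
Suppose that $B\subseteq\Omega$ is partitioned into classes of size at most $M/p$, and that for each $i\in[k]$, any two points of $B$ in the same $\Gamma_i$-orbit belong to the same class. Then $|B|\leq M/(dN^k)$.
\end{lemm}

\begin{proof}
Consider a walk of $d$ steps from a uniform point $x\in\Omega$. Step $j$ applies $\gamma_i(t_j)$, where $i\equiv j\pmod k$ and $t=(t_1,\dots,t_d)$ is uniform in $\mathbb F_p^d$. Denote the endpoint by $F_x(t)$. Its coordinates are polynomials of degree at most $d$ in $t$ and at most $1$ in $x$, so the Jacobian $D(x,t)=\det(\partial F_x/\partial t)$ has degree at most $d^2$.

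We first check that $D$ is not the zero polynomial. Start the walk at $x=0$. By induction, after step $j$, coordinate $j$ equals $t_1\cdots t_j$ and all later coordinates vanish. Step $j$ does not change coordinate $j-1$. Hence, if all $t_i$ are nonzero, then $t_j$ is the ratio of coordinates $j$ and $j-1$ after step $j$. We can thus recover $t_d$ from the endpoint, undo the last step, and continue. This gives a rational left inverse of $F_0$ that is regular at $F_0(1,\dots,1)$. By the chain rule, $D(0,(1,\dots,1))\neq0$.

By the Schwartz--Zippel lemma, $D(x,t)=0$ with probability at most $d^2/p$. For fixed $x$ and $y$, solutions of $F_x(t)=y$ with $D(x,t)\neq0$ are isolated, so by B\'ezout's theorem there are at most $d^d$ of them. Consequently, the walk starts and ends in a common class with probability at most
\begin{equation}
\label{walkup}
\frac{d^2}{p}+\frac{d^d\,(M/p)}{M}\leq\frac{2d^d}{p}.
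\end{equation}

Now put $\beta=|B|/M$. Starting from $B$, repeatedly find an orbit of some $\Gamma_i$ in which the remaining points have positive density less than $\beta/(2k)$, and delete those points. Each orbit is treated at most once, so at most $\beta M/2$ points are deleted. Each step of the walk moves to a uniform point of an orbit. Thus, with probability at least $(\beta/2k)^{d+1}$, the walk starts and stays in the remaining set, and in that case it never changes class. Comparing with Eq.~(\ref{walkup}) and using Eq.~(\ref{prime}), we get $\beta\leq1/(dN^k)$.
\end{proof}

\subsection{The two gene trees}
\label{secGene}

Add $d$ auxiliary vertices to form $V^+=V\cup\{\nu_1,\dots,\nu_d\}$, and add the single edge $e_0=V^+$ to $E$ to form $E^+$. The edges of $E^+$ have total size at most $3N$. The \emph{cells of} $v\in V$ are the $\Lambda(v)$-cells. The cells of $\nu_j$ are the lines of $\Omega$ parallel to the $j$th coordinate axis.

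There are two kinds of taxa. The \emph{terminals} are the triples $(v,e,x)$ with $v\in e\in E^+$ and $x\in\Omega$. The other taxa belong to the \emph{tails} of the following sets, which we call \emph{blocks}.
\begin{itemize}
\item For $e\in E^+$ and $x\in\Omega$, the \emph{edge block} $(e,x)$ consists of the terminals $(v,e,x)$ with $v\in e$, and a tail of $d$ new taxa.
\item For $v\in V^+$ and a cell $\varphi$ of $v$, the \emph{vertex block} $(v,\varphi)$ consists of the terminals $(v,e,x)$ with $e\ni v$ and $x\in\varphi$, and a tail that has $d$ new taxa for each of these terminals.
\end{itemize}
Each terminal lies in exactly one block of each kind, and each tail taxon lies in exactly one block.

To form $G_1$, take a caterpillar on each edge block, listing its terminals before its tail, and a caterpillar on the tail of each vertex block. These caterpillars partition the taxa. Join them into a binary tree in any way. Form $G_2$ in the same manner, with the roles of edge blocks and vertex blocks exchanged. Thus, the edge blocks are disjoint clades of $G_1$, and the vertex blocks are disjoint clades of $G_2$.

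There are at most $3NM$ terminals and at most $6NM$ blocks. The number $n$ of taxa satisfies
\begin{equation}
\label{size}
M\leq n\leq9dNM\leq pM,\qquad\text{and hence}\qquad n\log R=O(NM\log M).
\end{equation}

The \emph{blocks at} a point $x$ are the blocks $(e,x)$ and the blocks $(v,\varphi)$ with $x\in\varphi$. By Lemma~\ref{cells}, they contain altogether at most $3Np^{k^2}(2d+1)\leq R$ taxa, and each block is at no more than $R$ points. A set $A$ of taxa \emph{splits} a block if the block meets both $A$ and its complement.

\begin{lemm}
\label{split}
If $M/R\leq|A|\leq n-M/R$, then $A$ splits at least $M/R^6$ blocks.
\end{lemm}

\begin{proof}
Call $x$ \emph{mixed} if $A$ splits a block at $x$. The block $(e_0,x)$ meets every vertex block at $x$, and every edge block at $x$ meets one of these. Hence, if $x$ is not mixed, then its blocks lie either all inside $A$ or all outside $A$. Call $x$ \emph{inside} or \emph{outside} accordingly. Two points on an axis-parallel line share a block, so it is impossible for one to be inside and the other outside.

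At least $M/R^2$ points are not outside, and at least $M/R^2$ are not inside. Choose independent uniform points $x,y$, and change $x$ into $y$ one coordinate at a time. Each of the $d+1$ points on this path is uniform. With probability at least $R^{-4}$, the point $x$ is not outside and $y$ is not inside, and then the path contains a mixed point. There are therefore at least $M/[(d+1)R^4]\geq M/R^5$ mixed points. Each split block accounts for at most $R$ of them.
\end{proof}

\subsection{From labelings to species trees}
\label{secUp}

In the rest of Section~\ref{secEq}, the loss is that of the pair $G_1,G_2$.

\begin{lemm}
\label{up}
For each labeling $\ell$, there is a species tree $\sigma$, with all $\lambda_A\leq1$, such that
$$\LL(\sigma)\leq\val(\ell)\,dM\log M+O(NM\log M).$$
\end{lemm}

\begin{proof}
We partition the taxa into groups. For $v\in V$, put the whole block $(v,\varphi)$ into a group indexed by $(a,\psi)$, where $a=\ell(v)$ and $\psi$ is the $\{a\}$-cell containing $\varphi$. Give each block of an auxiliary vertex its own group. Put the tail of each edge block into the group of its first terminal. By Lemma~\ref{cells}, a group has at most $3Np^{k^2}$ terminals, and hence at most $R$ taxa.

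Every tail and every vertex block lies in one group. So does the edge block $(e,x)$ if $e\in E$ and $\ell$ has a constant value $a$ on $e$: all of its terminals go to the group of the $\{a\}$-cell of $x$.

Let $S$ be any tree in which the nonempty groups are clades. Give their branches length $1/R$, and give all other nontrivial clades length $0$. For $G=G_1$ or $G_2$, consider the event that each of the caterpillars used to build $G$ that lies in a group is completed in the branch of that group, and that nothing else happens below the root. By Lemma~\ref{lower}, a group of size $u$ contributes a factor at least $R^{-3u}e^{-u}$. The event thus has probability at least $R^{-4n}$.

On this event, the number of lineages entering the root branch is
$$r\leq9NM+dM(\val(\ell)+1)\ \text{ for } G_1,\qquad r\leq6NM\ \text{ for } G_2.$$
In Eq.~(\ref{YH}), a node inside a caterpillar has $r_v\leq R$. There are fewer than $6NM$ other nodes, and they have $r_v\leq n$. The root branch therefore contributes at most
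$$r\log n+n\log R+6NM\log n$$
to the loss. Because $r\log n\leq r\log M+n\log p$ and $d\leq N$, the claim follows from Eq.~(\ref{size}).
\end{proof}

\subsection{From species trees to labelings}
\label{secDown}

Let $S$ be any tree on the taxa. Its \emph{clusters} are the maximal clades with at most $M/R$ taxa. They partition the taxa. A block is \emph{intact} if its terminals lie in one cluster, and \emph{broken} otherwise. Let $Z(S)$ be the total number of tail taxa in broken blocks.

\begin{lemm}
\label{decode}
From $S$, one can compute in polynomial time a labeling $\ell$ with $\val(\ell)\leq Z(S)/(dM)+N/d$.
\end{lemm}

\begin{proof}
For $v\in V$ and $x\in\Omega$, if the block of $v$ at $x$ is intact, let $g_v(x)$ be the cluster containing its terminals. Otherwise, leave $g_v(x)$ undefined. Call $x$ \emph{bad} if there are $v_1,\dots,v_k\in V$, with $i\notin\Lambda(v_i)$ for each $i$, such that $g_{v_1}(x),\dots,g_{v_k}(x)$ are defined and equal.

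Fix such a tuple of vertices, and classify the points that it makes bad by the common cluster. A class has at most $M/R\leq M/p$ points, because the cluster contains the terminal $(v_1,e_0,x)$ for each point $x$ of the class. Two of these points in the same $\Gamma_i$-orbit share the block of $v_i$, so they lie in the same class. Lemma~\ref{mix} applies. There are at most $N^k$ tuples, so at most $M/d$ points are bad.

Suppose $x$ is not bad. For each cluster $C$, the vertices with $g_v(x)=C$ have a label common to all of their lists. Give them that label, and give the remaining vertices any labels from their lists. Call the result $\ell_x$.

Say that $e\in E$ is \emph{lost} at a point $x$ if the block $(e,x)$ is broken, or if the block at $x$ of some $v\in e$ is broken. If $e$ is not lost at $x$, then $g_v(x)$ is the same for all $v\in e$, so $\ell_x$ is constant on $e$. A broken block with a tail of $dj$ taxa causes at most $j$ pairs $(e,x)$ to be lost. Hence,
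$$\sum_{x\text{ not bad}}\val(\ell_x)\leq Z(S)/d.$$
The best labeling $\ell$ among the $\ell_x$ satisfies $(1-1/d)\val(\ell)\leq Z(S)/(dM)$. Because $\val(\ell)\leq N$, the claim follows.
\end{proof}

We now bound the loss for all choices of branch lengths. As in the argument of \citet{Roch06} for sequence data, we first show that a good fit needs short branches, and then count the events that those branches must accommodate.

\begin{lemm}
\label{down}
For every $\lambda$, we have $\LL(S,\lambda)\geq Z(S)\log M-O(NM\log M)$.
\end{lemm}

\begin{proof}
Because $Z(S)\leq n$, we can assume that $\LL(S,\lambda)\leq n\log M$. Let $A^*$ be a minimal clade of $S$ with more than $n-M/R$ taxa. Let $\mathcal B$ consist of the clades $A\subsetneq A^*$ with $|A|>M/R$. By minimality of $A^*$, Lemma~\ref{split} applies to every $A\in\mathcal B$.

If a clade of $G_i$ meets both $A$ and its complement, then it contains one of the maximal clades of $G_i$ within $A$. Hence, $\kappa_{G_1}(A)+\kappa_{G_2}(A)\geq M/R^6\geq4$, and
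$$w_{G_1}(A)+w_{G_2}(A)\geq\frac{M^2}{16R^{12}}\qquad\text{for all } A\in\mathcal B.$$
By Lemma~\ref{long} and Eq.~(\ref{size}),
$$\sum_{A\in\mathcal B}\lambda_A\leq\frac{16R^{12}\,n\log M}{M^2}\leq\theta,\qquad\text{where }\theta=\frac{R^{14}}{M}\geq\frac1n.$$

Let $Y_1$ be the set of parents in $G_1$ of the tail taxa of the broken edge blocks contained in $A^*$. Define $Y_2$ in the same way from $G_2$ and the vertex blocks. Distinct tail taxa give distinct parents. Fewer than $M/R$ taxa lie outside $A^*$, each is in at most two blocks, and a block has at most $R$ taxa. Therefore,
$$Z(S)-2M\leq|Y_1|+|Y_2|\leq n.$$

By consistency, $\PP_\sigma(G_i)$ is at most the probability of the restriction of $G_i$ to $A^*$, computed in the species subtree on $A^*$ with an infinite root branch. The nodes of $Y_i$ survive this restriction. The clade of each contains all terminals of a broken block, so it lies in no species clade of size at most $M/R$. These nodes can thus occur only in $\mathcal B$ or in the new root branch. Lemma~\ref{short} gives
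$$\LL(S,\lambda)\geq(|Y_1|+|Y_2|)(\log M-14\log R)-2n\log(4e)\geq(Z(S)-2M)\log M-O(n\log R).$$
Eq.~(\ref{size}) completes the proof.
\end{proof}

Lemmas~\ref{up}--\ref{down} combine to give the equivalence.

\begin{prop}
\label{equiv}
Fix $k\geq2$ and $\varepsilon>0$. From a labeling instance with $k$ labels and sufficiently large size $N$, one can construct in polynomial time two gene trees and a scale $s>0$ with the following properties. (i) We have $\LL^*\leq s(\opt+\varepsilon N)$. (ii) From any tree $S$ on their taxa, one can compute in polynomial time a labeling $\ell$ with $\LL(S)\geq s(\val(\ell)-\varepsilon N)$. In particular,
$$|\LL^*/s-\opt|\leq\varepsilon N.$$
\end{prop}

\begin{proof}
Put $s=dM\log M$. After division by $s$, the errors in Lemmas~\ref{up} and~\ref{down} are $O(N/d)$, and the error in Lemma~\ref{decode} is $N/d$. The implied constants depend only on $k$, so it suffices to choose $d$ large in terms of $k$ and $\varepsilon$.
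\end{proof}

\section{The complexity of species tree inference}

We now deduce the hardness of maximum likelihood (Section~\ref{secMain}) and of posterior sampling (Section~\ref{secBayes}). In Section~\ref{secApprox}, we give the approximation algorithm.

\subsection{Maximum likelihood for two gene trees}
\label{secMain}

The next proposition is the main result. The probability of an unrooted gene tree is the sum of the probabilities of its $2n-3$ rootings.

\begin{prop}
\label{main}
Finding the topology of a maximum likelihood species tree for two gene trees is NP-hard. More strongly, unless $\mathrm P=\mathrm{NP}$, the following hold for inputs consisting of two gene trees.
\begin{enumerate}
\item[(i)] There is no $\rho$-approximation for any $\rho<1.16$.
\item[(ii)] If the Unique Games Conjecture holds, then there is no $\rho$-approximation for any constant $\rho$.
\end{enumerate}
The same statements hold for algorithms that return only a number in $[\LL^*,\rho\LL^*]$, and for unrooted gene trees.
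\end{prop}

\begin{proof}
Apply a $\rho$-approximation to the gene trees of Proposition~\ref{equiv}. Its output yields a labeling $\ell$ with
$$\opt\leq\val(\ell)\leq\rho\opt+(\rho+1)\varepsilon N.$$
Similarly, a number in $[\LL^*,\rho\LL^*]$, divided by $s$, lies between $\opt-\varepsilon N$ and $\rho\opt+\rho\varepsilon N$. Instances of bounded size can be solved directly. As $k$ and $\varepsilon$ are arbitrary, Lemma~\ref{labhard} gives (i) and (ii).

For unrooted gene trees, Lemma~\ref{up} remains true, because forgetting the root can only increase a probability. In the other direction, the unrooted loss of $\sigma$ is at least the rooted loss of some pair of rootings, minus $2\log(2n)$. Rerooting a gene tree alters at most one of the caterpillars from which it was built. In the proof of Lemma~\ref{down}, discard the at most two affected blocks. The number of split blocks decreases by at most $2$, and $|Y_1|+|Y_2|$ decreases by at most $2R\leq2M$. These changes affect only the constants. Lemma~\ref{decode} does not involve the rooting, so Proposition~\ref{equiv} holds in the unrooted case as well.
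\end{proof}

\subsection{Posterior sampling under the uniform and Yule--Harding priors}
\label{secBayes}

Give $S$ the uniform or the Yule--Harding distribution, and give the $\lambda_A$ independent exponential distributions of mean $1$. The posterior distribution has density proportional to $e^{-\LL(\sigma)}$ with respect to this prior.

\begin{prop}
\label{bayes}
There is a constant $m$ with the following property. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized polynomial-time algorithm, given $m$ gene trees, samples the species tree topology within total variation distance $\frac12$ of its posterior distribution.
\end{prop}

\begin{proof}
Use the vertex cover instances from Lemma~\ref{labhard}(i), so that $k=\Delta+1$ and $N\leq4\Delta\opt$. Take $d$ copies of each of $G_1,G_2$ as the data. If $\LL$ denotes the loss of the pair, then the likelihood is $e^{-d\LL}$.

Let $\sigma_0$ be the species tree of Lemma~\ref{up} for an optimal labeling. Lengthening each branch by at most $n^{-2}$ increases $\LL$ by at most $n$, as we can require that no merger occur in the added segments. The species trees obtained in this way have prior probability at least $e^{-O(n\log n)}$. By Eq.~(\ref{size}), with $s=dM\log M$, we have $n\log n=O(sN)$ and $n=O(sN/d)$.

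Hence, the posterior probability that $\LL(\sigma)>\LL(\sigma_0)+n+CsN/d$ is at most $e^{-CsN+O(sN)}$. This is less than $\frac14$ for a suitable constant $C$ independent of $d$. With probability at least $\frac14$, the sampler therefore returns a tree from which Lemmas~\ref{decode} and~\ref{down} give a labeling of value $\opt+O(N/d)$. For a large constant $d$, this value is less than $1.16\opt$. Repeating the procedure and keeping the best labeling gives $\mathrm{NP}\subseteq\mathrm{BPP}$, with $m=2d$.
\end{proof}

\subsection{A logarithmic approximation}
\label{secApprox}

Lemma~\ref{long} charges for long branches that conflict with the gene tree. Short branches also have a cost, whatever the gene tree is.

\begin{lemm}
\label{entropy}
We have $-\log\PP_\sigma(G)\geq\frac1{18}\sum_Ae^{-\lambda_A}$, where $A$ ranges over the nontrivial clades of $S$.
\end{lemm}

\begin{proof}
At each internal node of $S$, choose a preferred child independently and uniformly. Following preferred children partitions the nodes into downward paths, each ending in a leaf. Call the top node of a path its \emph{head}. Also choose a uniform residue modulo $3$. Select a nontrivial clade $A$, with parent node $\eta$, if $A$ is the preferred child of $\eta$, the node $\eta$ is a head, and the depth of $\eta$ has the chosen residue. Each $A$ is selected with probability at least $\frac1{12}$.

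To a selected $A$, associate the three paths whose heads are $\eta$, the nonpreferred child of $A$, and the sibling of $A$. Let $x,y,z$ be their respective leaves. The heads are $0$, $2$, and $1$ levels below $\eta$, so each head determines $\eta$ and hence $A$. Distinct selected clades therefore have disjoint paths.

Consider the selected clades in order of nondecreasing depth. No leaf of an earlier triple descends from the current node $\eta$: its route to the root follows the paths of its own triple until it reaches a depth at most that of $\eta$.

Restrict the process to the current and earlier triples. With probability $e^{-\lambda_A}$, the lineages $x$ and $y$ fail to merge in branch $A$. By consistency, this event is independent of the gene tree of the earlier leaves. If it occurs, then $x,y,z$ enter the branch above $\eta$ separately. By symmetry, their three topologies are then equally likely, also conditionally on the gene tree of the earlier leaves. Consequently,
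$$\PP_\sigma(G)\leq\prod_{A\text{ selected}}\Big(1-\frac23e^{-\lambda_A}\Big).$$
Take negative logarithms, use $-\log(1-t)\geq t$, and average over the random choices.
\end{proof}

Given $G_1,\dots,G_m$, put $\mu(A)=\frac1m\sum_iw_{G_i}(A)$. Let $\mathcal C$ be the family of sets $A$ with $1<|A|<n$ and $\mu(A)<\frac12$. Each member is a clade of more than half of the gene trees. Hence, $\mathcal C$ can be found in polynomial time, and any two members are nested or disjoint.

Let $\hat\sigma$ be any species tree that contains all members of $\mathcal C$ as clades, with
$$\lambda_A=\log\frac1{\mu(A)}\quad\text{for }A\in\mathcal C,\qquad\lambda_A=0\quad\text{for its other nontrivial clades}.$$

\begin{prop}
\label{approx}
For any number of gene trees on $n\geq3$ taxa, $\LL(\hat\sigma)\leq304\,(\log n)\,\LL^*$.
\end{prop}

\begin{proof}
Put $r=n-2-|\mathcal C|$, $\phi(t)=t\log(e/t)$, and $\Phi=r+\sum_{A\in\mathcal C}\phi(\mu(A))$. For $0\leq t\leq1$, the function $\phi(t)=\min_\lambda(\lambda t+e^{-\lambda})$ is increasing. By Lemmas~\ref{long} and~\ref{entropy}, every species tree $\sigma$ satisfies
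$$\frac{19\,\LL(\sigma)}m\geq\sum_A\big(\lambda_A\mu(A)+e^{-\lambda_A}\big)\geq\sum_A\phi\big(\min\{\mu(A),\tfrac12\}\big).$$
The sum has $n-2$ terms, and each clade outside $\mathcal C$ contributes the largest possible term, $\phi(\frac12)>\frac12$. The sum is thus at least $\sum_{A\in\mathcal C}\phi(\mu(A))+r/2$. Hence, $\LL^*\geq m\Phi/38$.

For the upper bound, contract the zero-length branches of $\hat\sigma$. Fix a gene tree $G$, and require each of its nodes to occur in the lowest remaining branch in which it can occur. Branch $A\in\mathcal C\cup\{X\}$ then emits $\kappa_G(A)$ lineages. The number $u_A\geq2$ that it receives is the sum of $\kappa_G$ over its children. Therefore,
\begin{equation}
\label{excess}
\sum_{A\in\mathcal C\cup\{X\}}(u_A-2)=r+\sum_{A\in\mathcal C}(\kappa_G(A)-1)\leq r+\sum_{A\in\mathcal C}w_G(A).
\end{equation}
If $u_A=2$ and $\kappa_G(A)=1$, then the required merger has probability $1-\mu(A)\geq e^{-2\mu(A)}$, where $\mu(X)=0$. In all other cases, $u_A-\kappa_G(A)\leq2(u_A-2)$. Lemma~\ref{lower}, with $R=n$, then bounds the contribution of the branch to the loss by $\lambda_Aw_G(A)+6(u_A-2)\log n$. Using Eq.~(\ref{excess}) and averaging over the gene trees,
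$$\frac{\LL(\hat\sigma)}m\leq\sum_{A\in\mathcal C}\mu(A)\Big(2+\log\frac1{\mu(A)}\Big)+6\Big(r+\sum_{A\in\mathcal C}\mu(A)\Big)\log n\leq8\,\Phi\log n.$$
The two bounds give the claim.
\end{proof}

\section{Discussion}

We have shown that maximum likelihood inference of a species tree from gene tree topologies becomes intractable as soon as there are two gene trees. Table~\ref{summary} collects the results.

\begin{table}[ht]
\caption{Complexity of species tree inference from gene tree topologies on $n$ taxa. Factors refer to the negative log-likelihood, and UGC denotes the Unique Games Conjecture.}
\label{summary}
\begin{center}
\small
\begin{tabular}{|l|l|l|l|}
\hline
Gene trees & Task & Complexity & Reference\\ \hline
One & Exact optimum & Polynomial & Section~\ref{secML}\\
Two & Any factor below $1.16$ & NP-hard & Proposition~\ref{main}(i)\\
Two & Any constant factor & NP-hard under UGC & Proposition~\ref{main}(ii)\\
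A fixed number & Posterior sampling & Hard unless $\mathrm{NP}\subseteq\mathrm{BPP}$ & Proposition~\ref{bayes}\\
Any number & Factor $O(\log n)$ & Polynomial & Proposition~\ref{approx}\\ \hline
\end{tabular}
\end{center}
\end{table}

The exponential growth in the number of ancestral configurations \citep{DR17,DFPR22} limits one method of evaluating the likelihood. Proposition~\ref{main} applies to every method of maximizing it. The two difficulties also occur on different scales. A gene tree has at most $2^n$ root configurations, whereas the likelihood gaps in the reduction have size $e^{\Theta(n\log n)}$. Replacing the sum in Eq.~(\ref{rootsum}) by its largest term would change the loss by only $O(n)$, and the maximization would remain hard.

These are worst-case results. The gene trees in the reduction are highly discordant, and the species trees that fit them have very short branches. The results do not prevent efficient estimation from many gene trees generated by the model.

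Some questions remain. First, Propositions~\ref{main} and~\ref{approx} leave a gap between an arbitrary constant and $\log n$. Second, we have not determined the complexity of optimizing the branch lengths on a given topology. Third, it would be useful to know how many gene trees, generated on a uniform or Yule--Harding species tree, suffice for the maximum likelihood topology to be found in polynomial time with high probability.

\subsection*{Appendix. Hypergraph labeling remains hard with a small additive error}

We prove Lemma~\ref{labhard}(ii). The construction follows the method of \citet{MNRS08} and \citet{EVW13} for turning an integrality gap into a reduction from unique games, with total influence used as in \citet{CKKRS06}. Lemma~\ref{box} supplies the gap, by the box argument of \citet{Erdos64}, and Lemma~\ref{kkl} supplies the decoding. We write $B+j$ for $B\cup\{j\}$.

\begin{lemm}
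\label{box}
Let $q\geq2$ and $k>2q^2\,4^{2^{q-1}}$. Suppose that $c(Q)\in Q$ for each $q$-subset $Q$ of $[k]$. Call a $(q-1)$-subset $B$ \emph{stable} if $c(B+j)$ is the same for all $j\notin B$. Then fewer than half of the $(q-1)$-subsets are stable.
\end{lemm}

\begin{proof}
For stable $B$, denote the common value by $c(B)$. Comparing two choices of $j$ shows that $c(B)\in B$. If $B,B'$ are stable and $|B\cup B'|=q$, then $c(B)=c(B\cup B')=c(B')$.

Suppose that at least half of the sets are stable. The tuples in $[k]^{q-1}$ that list a stable set then have density at least $\frac14$. Choose independent uniform tuples $a,a'\in[k]^{q-1}$. By the Cauchy--Schwarz inequality, applied once in each coordinate, all tuples in $\prod_i\{a_i,a_i'\}$ list stable sets with probability at least $4^{-2^{q-1}}$. The $2(q-1)$ entries fail to be distinct with probability at most $2q^2/k$, which is smaller.

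There is therefore such a pair $a,a'$ with all entries distinct. Changing $a$ into $a'$ one entry at a time preserves $c$. The common value then belongs to two disjoint sets, a contradiction.
\end{proof}

For a finite set $Q$ and $f:Q^J\to Q$, let $\mathrm{Inf}_i(f)$ be the probability that $f$ changes when coordinate $i$ of a uniform input is resampled. Put $I(f)=\sum_i\mathrm{Inf}_i(f)$, and let $\delta(f)$ be the probability that $f$ differs from its most frequent value.

\begin{lemm}
\label{kkl}
Let $|Q|=q=2^b$. For all $\delta_0,I_0>0$, there is a $\tau>0$, independent of $J$, such that every $f$ with $\delta(f)\geq\delta_0$ and $I(f)\leq I_0$ has a coordinate with $\mathrm{Inf}_i(f)\geq\tau$.
\end{lemm}

\begin{proof}
We use the theorem of \citet{KKL88} in the following form \citep[Section 9.6]{OD14}: a Boolean function on a uniform Boolean cube, with variance at least $v>0$ and total influence at most $I$, has a variable whose influence is at least a positive constant depending only on $v$ and $I$.

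Encode each element of $Q$ by $b$ bits. The indicator of the most frequent value of $f$ has variance at least $\delta_0/q$. Resampling coordinate $i$ produces the flip of a specified bit of that coordinate with probability $1/q$, so this bit has influence at most $q\,\mathrm{Inf}_i(f)$ on the indicator. The total Boolean influence is thus at most $bqI_0$, and an influential bit gives an influential coordinate.
\end{proof}

\noindent\emph{Proof of Lemma~\ref{labhard}(ii).} We choose constants in the following order. Let $K=3\rho+2$, let $q\geq4K$ be a power of $2$, and take $k$ as in Lemma~\ref{box}. Put $\beta=1/(4k)$ and $I_0=8K/\beta$, and take $\tau$ from Lemma~\ref{kkl} with $\delta_0=\beta/2$. Choose an integer $C\geq4I_0/\tau$, and then
$$0<\zeta<\min\Big\{\frac1C,\ \frac\beta8\Big(\frac\tau{2I_0}\Big)^2\Big\}.$$
Let $J$ be the alphabet size that the conjecture provides for $\zeta$.

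Given a unique game, create a vertex $(u,Q,y)$, with list $Q$, for each variable $u$ that occurs in a constraint, each $q$-subset $Q\subseteq[k]$, and each $y\in Q^J$. A labeling is a family of functions $f_{u,Q}:Q^J\to Q$.

We define three distributions on edges. Each begins with a uniform constraint $(u,v,\pi)$, which is replaced by $(v,u,\pi^{-1})$ with probability $\frac12$. All further choices are uniform.
\begin{enumerate}
\item Choose a $(q-1)$-set $B$ and $y\in(B+*)^J$, where $*$ is a new symbol. The edge is $\{(u,B+j,y^j):j\in[k]\setminus B\}$, where $y^j$ is obtained by replacing each $*$ by $j$.
\item Choose $Q$, $y\in Q^J$, and $i\in[J]$, and resample $y_i$ to get $y'$. The edge is $\{(u,Q,y),(u,Q,y')\}$.
\item Choose $Q$ and $y\in Q^J$. The edge is $\{(u,Q,y\circ\pi),(v,Q,y)\}$, where $(y\circ\pi)_i=y_{\pi(i)}$.
\end{enumerate}
Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the respective probabilities that a labeling is not constant on the edge. All edge probabilities have a common denominator $T$ that is a constant multiple of the number of constraints. Listing edges with suitable multiplicities gives an instance with
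$$\val=T\,(q\epsilon_1+J\epsilon_2+C\epsilon_3),\qquad N\leq k(q+J+C)\,T.$$

If $\alpha$ satisfies a fraction at least $1-\zeta$ of the constraints, put $f_{u,Q}(y)=y_{\alpha(u)}$. Then $\epsilon_1\leq1/q$, $\epsilon_2\leq1/J$, and $\epsilon_3\leq\zeta$. Hence, $\opt\leq3T$.

Conversely, suppose that some labeling has $\val\leq KT$, so that $\epsilon_1\leq\frac14$. We claim that $\mathbb E[\delta(f_{u,Q})]>\beta$. If not, let $c_u(Q)$ be a most frequent value of $f_{u,Q}$. Under the first distribution, the probability that $f_{u,B+j}(y^j)\neq c_u(B+j)$ for some $j$ is at most $k\beta=\frac14$. Thus, $B$ is stable for $c_u$ with probability at least $\frac12$, contrary to Lemma~\ref{box}.

It follows that $\delta(f_{u,Q})\geq\beta/2$ with probability at least $\beta/2$ over $(u,v,\pi)$ and $Q$. Furthermore, $\mathbb E[I(f_{u,Q})]=\mathbb E[I(f_{v,Q})]=J\epsilon_2\leq K$ and $\epsilon_3\leq K/C$. By Markov's inequality, each of the conditions
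$$I(f_{u,Q})\leq I_0,\qquad I(f_{v,Q})\leq I_0,\qquad\PP_y[f_{u,Q}(y\circ\pi)\neq f_{v,Q}(y)]\leq\tau/4$$
fails with probability at most $\beta/8$. All four conditions therefore hold with probability at least $\beta/8$.

When they hold, Lemma~\ref{kkl} gives an $i$ with $\mathrm{Inf}_i(f_{u,Q})\geq\tau$. Altering a function on a fraction $\tau/4$ of its inputs changes an influence by at most $\tau/2$, so $\mathrm{Inf}_{\pi(i)}(f_{v,Q})\geq\tau/2$. Each of the two functions has at most $2I_0/\tau$ coordinates of influence at least $\tau/2$.

Now choose one uniform $Q$. Independently assign to each variable $u$ a uniform coordinate of influence at least $\tau/2$ in $f_{u,Q}$, or any value if there is none. The expected fraction of satisfied constraints is at least $(\beta/8)(\tau/2I_0)^2>\zeta$. Hence, $\opt>KT$ whenever at most a fraction $\zeta$ can be satisfied.

Finally, take $\varepsilon=1/[k(q+J+C)]$, so that $\varepsilon N\leq T$. The algorithm in the statement of Lemma~\ref{labhard} returns at most $(3\rho+1)T$ for games of the first kind, and more than $(K-1)T=(3\rho+1)T$ for games of the second kind. It therefore solves an NP-hard problem. $\Box$

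\end{document}
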